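\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]

\newcommand{\vep}{\varepsilon}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{Entropy and recurrence to dynamical balls: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Return times to dynamical balls grow exponentially, at a rate equal to
the metric entropy. This theorem is due to Downarowicz and Weiss, and
Varandas gave a combinatorial proof. We deduce it from Birkhoff's
ergodic theorem and two short integral estimates, with no covering
argument and without the theorems of Shannon--McMillan--Breiman and
Ornstein--Weiss. The linear growth of minimal return times then follows
from the triangle inequality.
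\end{abstract}

\maketitle

\section{Introduction}

The entropy of an ergodic system can be read from the recurrence of a
single typical orbit. Given a finite partition $\cQ$, let $R_n(x,\cQ)$
be the first time at which the initial $n$ symbols of the itinerary of
$x$ appear again. Completing work of Wyner and Ziv~\cite{WZ89}, Ornstein
and Weiss~\cite{OW93} showed that
\begin{equation}\label{eq.OW}
\lim_{n\to\infty}\frac1n\log R_n(x,\cQ)=h_\mu(f,\cQ)
\quad\text{for $\mu$-almost every $x$.}
\end{equation}

On a compact metric space one may ask instead when the orbit of $x$
first repeats its initial $n$ steps up to an error $\vep$. Downarowicz
and Weiss~\cite{DW04} proved that the exponential growth rate of this
time tends to $h_\mu(f)$ as $\vep\to0$. The difficult half is the lower
bound, because a return up to $\vep$ need not repeat the itinerary
exactly. Their proof goes through versions of the
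Shannon--McMillan--Breiman theorem and of \eqref{eq.OW} for a process
observed only during its visits to a set. Varandas~\cite{Va09} found a
more direct argument. It covers dynamical balls by cylinders, cuts long
orbits into blocks that recur early, counts the resulting itineraries,
and contradicts a covering formula for the entropy. The upper bound is
taken there from \eqref{eq.OW}. The same paper proves, by a second
counting argument, that minimal return times to dynamical balls grow
linearly; see also Haydn and Yang~\cite[Theorem~3]{HY16}.

Our aim is to prove both results without these constructions. For each
$k\ge1$ we guess that the present symbol of the itinerary equals the
symbol $k$ steps later, and reserve a small weight $t$ for the other
possibilities. Dividing the weight of the actual symbol by its
conditional probability given the future, we get a function $g_k$ whose
products along orbits have integral at most one. A return to a dynamical
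ball of length $n$ at time $k$ forces this product to be roughly
$e^{nh_\mu(f,\cQ)}$ or larger. Summing over $k$ gives the lower bound.
Wrong guesses occur only near the boundary of $\cQ$ and each costs a
factor $t$, so the ergodic theorem controls them and their possible
positions never have to be counted.

Much of the method comes from information theory. The closest earlier
argument is Kontoyiannis' proof of \eqref{eq.OW} in~\cite{Ko98}. It
conditions on all the symbols that follow a word, and uses the fact that
these symbols and the time of an exact return determine the word.
D\k{e}bowski~\cite[Section~2]{De23} presents it as an integral estimate
for the reciprocal of the return time. Kac's lemma was used for the upper
bound in~\cite{WZ89}. Pairing conditional probabilities of finite and
infinite order, and the device in Lemma~\ref{l.growth}, come from the
proof of the Shannon--McMillan--Breiman theorem by Algoet and
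Cover~\cite{AC88}. Tracking visits near the boundary of a partition is
familiar from Brin and Katok~\cite{BK83} and is also done
in~\cite{Va09}. What we add is the function $g_k$, a one-step form of
Kontoyiannis' argument that tolerates errors, and the reduction of
minimal return times to ordinary ones.

Section~\ref{s.statement} contains the statements,
Section~\ref{s.preliminaries} the standard facts that we use, and
Section~\ref{s.recurrence} the proofs.

\section{Statement of the main results}\label{s.statement}

Let $f$ be a continuous map of a compact metric space $(X,d)$ to itself,
not necessarily invertible. For $n\ge1$ and $\vep>0$, the
\emph{dynamical ball} at $x$ and the \emph{return time} to it are
\begin{align*}
B(x,n,\vep)&=\{y\in X: d(f^j(x),f^j(y))<\vep \text{ for } 0\le j<n\},\\
R_n(x,\vep)&=\inf\{k\ge1: f^k(x)\in B(x,n,\vep)\},
\end{align*}
where $\inf\emptyset=\infty$. The main theorem is the following. The
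entropy is allowed to be infinite.

\begin{maintheorem}[\cite{DW04,Va09}]\label{t.A}
For every ergodic $f$-invariant probability measure $\mu$ and
$\mu$-almost every $x$,
$$
\lim_{\vep\to0}\limsup_{n\to\infty}\frac1n\log R_n(x,\vep)
=\lim_{\vep\to0}\liminf_{n\to\infty}\frac1n\log R_n(x,\vep)
=h_\mu(f).
$$
\end{maintheorem}

The \emph{minimal return time} of a dynamical ball is
$$
S_n(x,\vep)=\inf\{k\ge1: B(x,n,\vep)\cap f^{-k}(B(x,n,\vep))\neq\emptyset\}.
$$
The second result assumes the specification property, as defined
in~\cite{Va09}. We need only its case of a single orbit segment: for
each $\vep>0$ there is $N(\vep)$ such that every ball $B(x,n,\vep)$
contains a fixed point of $f^{n+N(\vep)}$.

\begin{maintheorem}[\cite{Va09}]\label{t.B}
Let $f$ have the specification property and let $\mu$ be an ergodic
$f$-invariant probability measure with $h_\mu(f)>0$. Then, for
$\mu$-almost every $x$,
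$$
\lim_{\vep\to0}\limsup_{n\to\infty}\frac{S_n(x,\vep)}n
=\lim_{\vep\to0}\liminf_{n\to\infty}\frac{S_n(x,\vep)}n=1.
$$
\end{maintheorem}

\section{Preliminaries}\label{s.preliminaries}

From now on $\mu$ is an ergodic $f$-invariant probability measure.

\subsection{Metric entropy}

Given a finite Borel partition $\cQ=\{Q_1,\dots,Q_m\}$, write
$\xi_j(x)=a$ when $f^j(x)\in Q_a$. Put $\cF_r=\sigma(\xi_1,\dots,\xi_r)$
and $\cF=\sigma(\xi_1,\xi_2,\dots)$. The conditional information
functions are defined by
$$
I_r=-\log\mu(Q_a\mid\cF_r)
\quad\text{and}\quad
I=-\log\mu(Q_a\mid\cF)
\qquad\text{on } Q_a .
$$
They are nonnegative, integrable functions of $(\xi_0,\xi_1,\dots)$. We
use two textbook facts about entropy. The first is
\begin{equation}\label{eq.entropy}
h_\mu(f,\cQ)=\lim_{r\to\infty}\int I_r\,d\mu=\int I\,d\mu
\end{equation}
(see \cite[Theorem~4.14]{Wa82}). The second is
\begin{equation}\label{eq.boundary}
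h_\mu(f)=\sup\{h_\mu(f,\cQ): \cQ \text{ finite},\ \mu(\partial\cQ)=0\},
\end{equation}
where $\partial\cQ=\bigcup_a\partial Q_a$ (see \cite[Theorem~8.3 and
Lemma~8.5]{Wa82}).

\subsection{Return times and growth rates}

For a Borel set $C$ let $R_C(x)=\inf\{k\ge1:f^k(x)\in C\}$. Kac's
lemma~\cite{Kac47} gives
\begin{equation}\label{eq.Kac}
\int_C R_C\,d\mu\le1 .
\end{equation}
The next lemma turns integral bounds into growth rates. We write
$\Sigma_n\psi=\sum_{j=0}^{n-1}\psi\circ f^j$.

\begin{lemma}\label{l.growth}
Let $\psi\in L^1(\mu)$ and let $F_n:X\to[0,\infty]$ be measurable. If
$\sup_n\int F_n\,e^{-\Sigma_n\psi}\,d\mu<\infty$, then
$\limsup_n\frac1n\log F_n\le\int\psi\,d\mu$ almost everywhere.
\end{lemma}

\begin{proof}
The series $\sum_n n^{-2}F_n\,e^{-\Sigma_n\psi}$ has finite integral, so
almost everywhere $F_n\le n^2e^{\Sigma_n\psi}$ for all large $n$. Now
apply Birkhoff's ergodic theorem to $\psi$.
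\end{proof}

\section{Dynamical balls and recurrence}\label{s.recurrence}

\subsection{Proof of Theorem~\ref{t.A}}

Since $R_n(x,\vep)$ is monotone in $\vep$, the two limits in $\vep$ exist
in $[0,\infty]$ at every point. Call them $\overline h(x)$ and
$\underline h(x)$, so that $\underline h\le\overline h$. We show that
$\underline h\ge h_\mu(f)\ge\overline h$ almost everywhere. All limits in
auxiliary parameters are taken along sequences, so only countably many
null sets are discarded.

\medskip
\noindent\emph{The lower bound.}
Fix $t\in(0,1)$ and a partition $\cQ=\{Q_1,\dots,Q_m\}$ with
$\mu(\partial\cQ)=0$. For $k\ge1$ and $n\ge0$ set
$$
g_k=\frac{t+1_{\{\xi_0=\xi_k\}}}{1+mt}\;e^{I}
\quad\text{and}\quad
G_{k,n}=\prod_{j=0}^{n-1}g_k\circ f^j .
$$
By the definition of $I$, the function $\E(1_{Q_a}e^I\mid\cF)$ equals $1$
where $\mu(Q_a\mid\cF)>0$ and $0$ elsewhere. As $\xi_k$ is
$\cF$-measurable,
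$$
\E(g_k\mid\cF)
=\sum_{a=1}^m\frac{t+1_{\{\xi_k=a\}}}{1+mt}\;\E(1_{Q_a}e^I\mid\cF)\le1 .
$$
Now $G_{k,n}=g_k\cdot(G_{k,n-1}\circ f)$, and the second factor is
$\cF$-measurable because $G_{k,n-1}$ is a function of
$(\xi_0,\xi_1,\dots)$. Conditioning on $\cF$ and using the invariance of
$\mu$, we get
\begin{equation}\label{eq.product}
\int G_{k,n}\,d\mu\le\int G_{k,n-1}\,d\mu\le\dots\le\int G_{k,0}\,d\mu=1 .
\end{equation}

Given $\vep>0$, put
$$
V_\vep=\bigcup_{a=1}^m\{y\in Q_a: d(y,X\setminus Q_a)<\vep\}
\quad\text{and}\quad
\varphi=I-\log(1+mt)+1_{V_\vep}\log t .
$$
If $d(y,f^k(y))<\vep$, then $y\in V_\vep$ or $\xi_0(y)=\xi_k(y)$, and in
either case $g_k(y)\ge e^{\varphi(y)}$. When $R_n(x,\vep)=k$, this
applies to $y=f^j(x)$ for all $0\le j<n$, so that
$G_{k,n}(x)\ge e^{\Sigma_n\varphi(x)}$. We split $X$ according to the
value of the return time and use \eqref{eq.product}. With the convention
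$\infty^{-1-t}=0$, we obtain for every $n$
$$
\int R_n(\cdot,\vep)^{-1-t}\,e^{\Sigma_n\varphi}\,d\mu
\le\sum_{k\ge1}k^{-1-t}\int G_{k,n}\,d\mu
\le\sum_{k\ge1}k^{-1-t}<\infty .
$$
Lemma~\ref{l.growth} with $\psi=-\varphi$, together with
\eqref{eq.entropy}, shows that for almost every $x$
$$
(1+t)\liminf_{n\to\infty}\frac1n\log R_n(x,\vep)
\ge h_\mu(f,\cQ)-\log(1+mt)+\mu(V_\vep)\log t .
$$
As $\vep\to0$ the sets $V_\vep$ decrease to a subset of $\partial\cQ$, so
$\mu(V_\vep)\to0$. Letting first $\vep\to0$ and then $t\to0$ gives
$\underline h\ge h_\mu(f,\cQ)$ almost everywhere. By \eqref{eq.boundary},
$\underline h\ge h_\mu(f)$ almost everywhere.

\medskip
\noindent\emph{The upper bound.}
Fix $\vep>0$, $r\ge1$ and a Borel partition $\cQ$ into $m$ sets of
diameter less than $\vep$. Let $p(\,\cdot\mid a_1,\dots,a_r)$ be the
distribution of $\xi_0$ given $\xi_1=a_1,\dots,\xi_r=a_r$, or any
probability vector if this event is null. Almost everywhere on the
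cylinder $C=\{\xi_0=a_0,\dots,\xi_{n+r-1}=a_{n+r-1}\}$ we have
$$
R_n(\cdot,\vep)\le R_C
\quad\text{and}\quad
e^{-\Sigma_nI_r}=\prod_{j=0}^{n-1}p(a_j\mid a_{j+1},\dots,a_{j+r}).
$$
Applying \eqref{eq.Kac} to each of these cylinders yields
$$
\int R_n(\cdot,\vep)\,e^{-\Sigma_nI_r}\,d\mu
\le\sum_{a_0,\dots,a_{n+r-1}}\ \prod_{j=0}^{n-1}p(a_j\mid a_{j+1},\dots,a_{j+r})
=m^r,
$$
since the sums over $a_0,a_1,\dots,a_{n-1}$, taken in this order, each
give $1$. By Lemma~\ref{l.growth}, for almost every $x$
$$
\limsup_{n\to\infty}\frac1n\log R_n(x,\vep)\le\int I_r\,d\mu .
$$
By \eqref{eq.entropy}, the right side tends to
$h_\mu(f,\cQ)\le h_\mu(f)$ as $r\to\infty$. Letting $\vep\to0$, we
conclude that $\overline h\le h_\mu(f)$ almost everywhere. \qed

\subsection{Proof of Theorem~\ref{t.B}}

Specification gives $S_n(x,\vep)\le n+N(\vep)$, so only the lower bound
needs proof. Suppose that $k=S_n(x,\vep)<n$, and choose $y$ such that $y$
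and $f^k(y)$ both lie in $B(x,n,\vep)$. For $0\le j<n-k$,
$$
d(f^j(x),f^{j+k}(x))
\le d(f^j(x),f^{j+k}(y))+d(f^{j+k}(y),f^{j+k}(x))<2\vep ,
$$
and therefore
\begin{equation}\label{eq.triangle}
R_{n-k}(x,2\vep)\le k<n .
\end{equation}
Since $h_\mu(f)>0$, Theorem~\ref{t.A} provides, for almost every $x$ and
all sufficiently small $\vep$, a constant $c>0$ such that
$R_\ell(x,2\vep)\ge e^{c\ell}$ for all large $\ell$. Fix $\eta\in(0,1)$.
If $S_n(x,\vep)\le(1-\eta)n$ for arbitrarily large $n$, then
\eqref{eq.triangle} gives $e^{c\eta n}<n$ for arbitrarily large $n$,
which is false. As $\eta$ is arbitrary,
$\liminf_n S_n(x,\vep)/n\ge1$. \qed

\end{document}
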